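\documentclass[12pt,leqno]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}_{f,\gamma}}
\newcommand{\D}{\mathcal{D}_{f,\gamma}}
\newcommand{\Hq}{\mathcal{H}_{f^*}}
\newcommand{\Hg}{\mathcal{H}_{f^*,\gamma}}
\newcommand{\Qg}{\mathcal{Q}_\gamma}
\newcommand{\ind}{\mathbf{1}}
\DeclareMathOperator{\dom}{dom}

\title{A Short Proof of the Robust Rockafellar Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, under the original hypotheses, of Owari's
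two-sided estimate for the conjugate of the robust integral functional
\[
  \I(\xi)=\sup_Q\bigl(\E_Q[f(\cdot,\xi)]-\gamma(Q)\bigr),
  \qquad \xi\in L^\infty .
\]
The probability measure needed for the lower bound is a subgradient of
a Lipschitz convex function on $L^\infty$. Once it is identified,
monotone convergence finishes the proof. We use no minimax theorem, no
measurable selection theorem and no uniform integrability argument.
Rockafellar's formula for a single probability measure is not assumed
and comes out as a special case. The proof also shows that the infimum
defining the robust divergence is attained.

\medskip\noindent\textbf{Key words:} convex integral functionals,
conjugate duality, convex risk measures, finitely additive measures
\end{abstract}

\section{Introduction}\label{sec:intro}

Consider a probability space $(\Omega,\mathcal F,\PP)$ and a proper
normal convex integrand $f:\Omega\times\R\to(-\infty,\infty]$, and put
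$I_f(\xi):=\E[f(\cdot,\xi)]$ for $\xi\in L^\infty$. For suitably
integrable $f$, a theorem of Rockafellar \cite[Th.~1]{Roc71} computes
the conjugate of $I_f$:
\begin{equation}\label{eq:classical}
  I_f^*(\nu)=\E\bigl[f^*(\cdot,d\nu_r/d\PP)\bigr]
  +\sup_{\xi\in\dom I_f}\nu_s(\xi),\qquad \nu\in(L^\infty)^*.
\end{equation}
Here $\nu_r$ and $\nu_s$ are the $\sigma$-additive and the purely
finitely additive parts of $\nu$. With robust utility maximization in
mind, Owari \cite{Owa11,Owa15} replaced the expectation by a penalized
supremum of expectations,
\[
  \I(\xi):=\rho\bigl(f(\cdot,\xi)\bigr),\qquad
  \rho(X):=\sup_{Q}\bigl(\E_Q[X]-\gamma(Q)\bigr).
\]
The main theorem of \cite{Owa15}, restated below as
Theorem~\ref{thm:main}, places $\I^*$ between two expressions of the
type \eqref{eq:classical}. The purpose of this paper is to simplify
its proof.

Only the lower bound is difficult. In \cite[\S4.1]{Owa15} it is reached
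in three stages. First, for each $\xi$ in a suitable class, the sublevel
sets of $Q\mapsto\gamma(Q)-\E_Q[f(\cdot,\xi)]$ are shown to be weakly
compact. This rests on the description of an Orlicz-type space by
uniform integrability \cite[Th.~3.8]{Owa14}, and it allows a minimax
theorem to be applied. Second, for each $Q$, an almost optimal random
variable is found by measurable selection, with a separate construction
on $\{dQ/d\PP=0\}$. Third, that variable is truncated and pasted to one
that is almost optimal for $\nu_s$. The later version for bounded
continuous functions \cite{Owa24} also goes through a minimax theorem,
and then invokes \eqref{eq:classical}.

We instead perturb the outer function by \emph{bounded} random
variables. For a suitable convex set $\mathcal C$, the value function
\[
  p(u)=\inf_{\xi\in\mathcal C}\bigl(\rho(f(\cdot,\xi)+u)-\nu(\xi)\bigr),
  \qquad u\in L^\infty,
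\]
is convex and $1$-Lipschitz, so it has a subgradient $\mu$ at $0$. We
test the subgradient inequality with a $u$ that cancels a truncation of
$f(\cdot,\xi)$. This one substitution shows that $\mu$ is a probability
measure and gives the inequality for which the minimax theorem was
needed. The second and third stages are replaced by a pointwise maximum
over finitely many numbers.

The ingredients are classical, and only their arrangement is, as far as
we know, new. Obtaining multipliers from a value function is the method
of \cite{Roc74}. It is the usual route to conjugates of compositions
\cite[\S2.8]{Zal02}; see \cite{DR25} for related subdifferential rules
for risk functionals on $L^p$. Applying such rules directly would call
for a space containing the unbounded variables $f(\cdot,\xi)$ and for
information on its dual, and our substitution makes both unnecessary.
Lemma~\ref{lem:conj} is a known property of risk measures
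(cf.~\cite{JST06}). Lemma~\ref{lem:approx} is an explicit form of the
familiar directed-family argument for interchanging supremum and
integral (cf.~\cite{CDT21}). Freezing the test function on the small
sets that carry $\nu_s$ is the device of \cite{Roc71}, used also in
\cite{Owa15,PP22}. Both lemmas are proved in full.

\section{Preliminaries}\label{sec:prelim}

The setting is that of \cite{Owa15}. The space
$(\Omega,\mathcal F,\PP)$ is complete, $L^0$ is the space of real
random variables, and relations between random variables hold
$\PP$-a.s. We write $ba:=(L^\infty)^*$ and identify its
$\sigma$-additive elements with their densities, so that
$L^1\subset ba$. The Yosida--Hewitt decomposition \cite{YH52} of
$\nu\in ba$ is $\nu=\nu_r+\nu_s$, where $\nu_r\in L^1$ and there are
events $A_n$ with
\begin{equation}\label{eq:YH}
  A_1\subset A_2\subset\cdots,\qquad \PP(A_n)\to1,\qquad
  |\nu_s|(A_n)=0 .
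\end{equation}

From convex analysis we use two textbook consequences of the
Hahn--Banach theorem \cite[Ch.~I]{ET76}.
\begin{itemize}
\item \emph{Existence of subgradients.} If $p$ is a real-valued
  continuous convex function on a normed space, there is a continuous
  linear functional $\mu$ with $\mu\le p-p(0)$.
\item \emph{The Fenchel--Moreau theorem.} A proper lower semicontinuous
  (lsc) convex function on a Hausdorff locally convex space equals its
  biconjugate.
\end{itemize}

\subsection{The Penalty Function}

Let $\mathcal Q\subset L^1$ be the weakly closed convex set of
probability measures $Q\ll\PP$.

\begin{assumption}\label{as:gamma}
The function $\gamma:\mathcal Q\to[0,\infty]$ is convex and
$\sigma(L^1,L^\infty)$-lsc, with $\inf\gamma=0$. The set
$\{\gamma\le1\}$ is $\sigma(L^1,L^\infty)$-compact, and
$\Qg:=\{\gamma<\infty\}$ contains a measure $Q_0$ equivalent to $\PP$.
\end{assumption}

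For a $(-\infty,\infty]$-valued random variable $X$ with
$X^-\in L^1(Q)$ for all $Q\in\Qg$, set
\[
  \rho(X):=\sup_{Q\in\Qg}\bigl(\E_Q[X]-\gamma(Q)\bigr)\in(-\infty,\infty].
\]
Then $\rho$ is convex, increasing and finite on $L^\infty$, and
$\rho(X+a)=\rho(X)+a$ for $a\in\R$. The hypotheses on $f$ will involve
the classes
\begin{align*}
  L^\rho&:=\{X\in L^0:\ \rho(\alpha|X|)<\infty\text{ for some }\alpha>0\},\\
  M^\rho_u&:=\bigl\{X\in L^0:\
  \lim_{N\to\infty}\rho\bigl(\alpha|X|\ind_{\{|X|>N\}}\bigr)=0
  \text{ for all }\alpha>0\bigr\}.
\end{align*}
We need only two immediate facts about them. Elements of $L^\rho$ are
integrable under each $Q\in\Qg$, because
$\alpha\E_Q[|X|]\le\rho(\alpha|X|)+\gamma(Q)$. Elements of $M^\rho_u$
satisfy $\rho(|X|)<\infty$, because
$\rho(|X|)\le N+\rho(|X|\ind_{\{|X|>N\}})$.

\begin{lemma}\label{lem:conj}
Extend $\gamma$ to $ba$ by the value $+\infty$ outside $\mathcal Q$.
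Then
\[
  \gamma(\mu)=\sup_{w\in L^\infty}\bigl(\mu(w)-\rho(w)\bigr),
  \qquad \mu\in ba.
\]
\end{lemma}

\begin{proof}
Let $K:=\{\gamma\le1\}$ and pick $Q_1$ with $\gamma(Q_1)\le1/2$. If
$a\ge1$ and $\gamma(Q)\le a$, then $Q_1+(Q-Q_1)/(2a)\in K$ by
convexity. Thus $\{\gamma\le a\}\subset Q_1+2a(K-Q_1)$, and all
sublevel sets of $\gamma$, being weakly closed in $L^1$, are weakly
compact. They are therefore compact, hence closed, for the Hausdorff
topology $\sigma(ba,L^\infty)$. So $\gamma$ is proper, convex and
$\sigma(ba,L^\infty)$-lsc on $ba$. Its conjugate on $L^\infty$ is $\rho$
by definition, and the Fenchel--Moreau theorem applies.
\end{proof}

\subsection{The Robust Integral Functional}

We abbreviate $\omega\mapsto f(\omega,\xi(\omega))$ to $f(\xi)$, and do
likewise for other integrands, such as
$f^*(\omega,y):=\sup_x(xy-f(\omega,x))$.

\begin{assumption}\label{as:f}
The function $f:\Omega\times\R\to(-\infty,\infty]$ is
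$\mathcal F\otimes\mathcal B(\R)$-measurable, and $f(\omega,\cdot)$ is
proper, convex and lsc for a.e.\ $\omega$. Moreover,
\begin{align}
  &f^*(\eta_0)^+\in L^\rho\quad\text{for some }\eta_0\in L^\rho,
  \label{eq:eta0}\\
  &\D:=\{\xi\in L^\infty:\ f(\xi)^+\in M^\rho_u\}\neq\emptyset.
  \label{eq:D}
\end{align}
\end{assumption}

For $\xi\in L^\infty$ we have
$f(\xi)^-\le\|\xi\|_\infty|\eta_0|+f^*(\eta_0)^+$, which is integrable
under every $Q\in\Qg$. Hence we may define
\[
  \I(\xi):=\rho(f(\xi)),\qquad
  \I^*(\nu):=\sup_{\xi\in L^\infty}\bigl(\nu(\xi)-\I(\xi)\bigr),
  \quad\nu\in ba.
\]
The set $\dom\I:=\{\I<\infty\}$ contains $\D$. Since
$\E_Q[f(\xi)]\le\I(\xi)+\gamma(Q)$ and $Q_0\sim\PP$,
\begin{equation}\label{eq:dom}
  \xi\in\dom\I\ \Longrightarrow\
  f(\xi)<\infty\text{ a.s.\ and }f(\xi)\in L^1(Q)\text{ for all }Q\in\Qg.
\end{equation}

\subsection{The Robust Divergence}

For $y\in\R$ and $z\ge0$, let
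\[
  \tilde f^*(\omega,y,z):=\sup_{x\in\dom f(\omega,\cdot)}
  \bigl(xy-zf(\omega,x)\bigr).
\]
The next lemma approaches this supremum from below along bounded random
variables. It makes no distinction between $z>0$ and $z=0$.

\begin{lemma}\label{lem:approx}
Let $\eta,\psi\in L^0$ with $\psi\ge0$, let $\zeta\in\dom\I$, and let
$A_n$ be increasing events with $\PP(A_n)\to1$. There are
$\xi_n\in L^\infty$ such that $\xi_n=\zeta$ outside $A_n$,
$f(\xi_n)\le f(\zeta)^++n$, and
\begin{equation}\label{eq:approx}
  \zeta\eta-\psi f(\zeta)\ \le\ \xi_n\eta-\psi f(\xi_n)\ \uparrow\
  \tilde f^*(\eta,\psi)\quad\text{a.s.}
\end{equation}
\end{lemma}

\begin{proof}
We suppress $\omega$ and ignore a null set. The function
$g(x):=x\eta-\psi f(x)$ is finite and concave on the interval $\dom f$,
which contains $\zeta$ by \eqref{eq:dom}. Enumerate the rationals as
$q_1,q_2,\dots$. On $A_n$, form the list consisting of $\zeta$ followed
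by those $q_k$ with $k\le n$ and $f(q_k)\le n$. Outside $A_n$, let the
list consist of $\zeta$ alone. Let $\xi_n$ be the first entry of the
list at which $g$ is largest. It is measurable, being determined by
finitely many comparisons between random variables. It is also bounded,
equals $\zeta$ outside $A_n$, and satisfies $f(\xi_n)\le f(\zeta)^++n$
and $g(\xi_n)\ge g(\zeta)$.

The lists grow with $n$, so $g(\xi_n)$ increases a.s.\ to the supremum
$G$ of $g$ over $\{\zeta\}\cup(\mathbb Q\cap\dom f)$. If
$x\in\dom f$ and $x\ne\zeta$, then $(1-s)x+s\zeta$ is rational for
arbitrarily small $s\in(0,1)$. For such $s$, concavity gives
$G\ge(1-s)g(x)+sg(\zeta)$. Hence $G\ge g(x)$, and
$G=\tilde f^*(\eta,\psi)$.
\end{proof}

Take $\eta\in L^1$ and $\psi=dQ/d\PP$ with $Q\in\Qg$. By
\eqref{eq:dom} and \eqref{eq:approx}, $\tilde f^*(\eta,\psi)$ is
measurable and has an integrable minorant. The \emph{divergence} and
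the \emph{robust divergence} are therefore well defined by
\[
  \Hq(\eta|Q):=\E\bigl[\tilde f^*(\eta,dQ/d\PP)\bigr],\qquad
  \Hg(\eta):=\inf_{Q\in\Qg}\bigl(\Hq(\eta|Q)+\gamma(Q)\bigr).
\]

\section{Statement of the Main Result}\label{sec:result}

\begin{theorem}[Owari {\cite[\S3.1]{Owa15}}]\label{thm:main}
Under Assumptions~\ref{as:gamma} and~\ref{as:f}, every
$\nu=\nu_r+\nu_s\in ba$ satisfies
\begin{equation}\label{eq:main}
  \Hg(\nu_r)+\sup_{\xi\in\D}\nu_s(\xi)\ \le\ \I^*(\nu)\ \le\
  \Hg(\nu_r)+\sup_{\xi\in\dom\I}\nu_s(\xi).
\end{equation}
\end{theorem}

In Section~\ref{sec:proof} we prove the lower bound in a slightly more
precise form: \emph{for each $\zeta\in\D$ there is a $Q\in\Qg$ such
that}
\begin{equation}\label{eq:precise}
  \Hq(\nu_r|Q)+\gamma(Q)+\nu_s(\zeta)\le\I^*(\nu).
\end{equation}
Taking $\nu_s=0$ in \eqref{eq:precise} and in the upper bound gives the
following corollary. In \cite[Appendix~A]{Owa15}, attainment of the
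minimum is proved by a separate argument.

\begin{corollary}
Under the same assumptions, for every $\eta\in L^1$,
\[
  \I^*(\eta)=\Hg(\eta)=\min_{Q\in\Qg}\bigl(\Hq(\eta|Q)+\gamma(Q)\bigr).
\]
\end{corollary}

If $\Qg=\{\PP\}$, then $\rho=\E$ and $M^\rho_u=L^\rho=L^1$. In that case
$\D=\dom\I$, and \eqref{eq:main} is Rockafellar's formula
\eqref{eq:classical}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Fix $\nu\in ba$ and write $\eta:=d\nu_r/d\PP$.

\begin{proof}[Proof of the upper bound]
As in \cite{Owa15}, this is Young's inequality. For $\xi\in\dom\I$ and
$Q\in\Qg$, the definition of $\tilde f^*$ and \eqref{eq:dom} give
\[
  \nu_r(\xi)-\I(\xi)\le\E[\xi\eta]-\E_Q[f(\xi)]+\gamma(Q)
  \le\Hq(\eta|Q)+\gamma(Q).
\]
In particular $\Hg(\eta)>-\infty$, so both sums in \eqref{eq:main} make
sense. Take the infimum over $Q$, add $\nu_s(\xi)$, and take the
supremum over $\xi$.
\end{proof}

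\begin{proof}[Proof of the lower bound]
Fix $\zeta\in\D$. We prove \eqref{eq:precise}, and may suppose
$c:=\I^*(\nu)<\infty$. Put $h:=f(\zeta)^+\in M^\rho_u$ and
\[
  \mathcal C:=\{\xi\in L^\infty:\ f(\xi)\le h+m
  \text{ for some }m\in\mathbb N\}.
\]
This set is convex and contains $\zeta$. It lies in $\dom\I$ because
$\rho(h)<\infty$.

\smallskip\noindent\emph{Step 1: a subgradient.} Define
\[
  p(u):=\inf_{\xi\in\mathcal C}\bigl(\rho(f(\xi)+u)-\nu(\xi)\bigr),
  \qquad u\in L^\infty.
\]
Then $-c\le p(0)<\infty$ and $p(u)\le p(v)+\|u-v\|_\infty$ for all
$u,v$, so $p$ is real-valued and Lipschitz. As $\rho$ is convex and
increasing, the expression under the infimum is jointly convex in
$(\xi,u)$, so $p$ is convex. Hence there is a $\mu\in ba$ with
$\mu\le p-p(0)\le p+c$, that is,
\begin{equation}\label{eq:subgrad}
  \mu(u)+\nu(\xi)\le c+\rho(f(\xi)+u),
  \qquad u\in L^\infty,\ \xi\in\mathcal C.
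\end{equation}

\smallskip\noindent\emph{Step 2: a substitution.} Let
$\xi\in\mathcal C$, say $X:=f(\xi)\le h+m$. For $N\ge m$, the
truncation $X_N:=(X\wedge N)\vee(-N)$ satisfies
\[
  X-X_N\le(X-N)^+\le R_N:=h\ind_{\{h>N-m\}}.
\]
Fix $t\in(0,1)$. For $w\in L^\infty$, put $u:=tw-X_N$. By monotonicity
and convexity of $\rho$,
\[
  \rho(X+u)\le\rho(tw+R_N)\le t\rho(w)+\varepsilon_N,\qquad
  \varepsilon_N:=(1-t)\,\rho\Bigl(\frac{R_N}{1-t}\Bigr).
\]
Here $\varepsilon_N$ does not depend on $w$, and $\varepsilon_N\to0$ by
the definition of $M^\rho_u$. With this $u$, \eqref{eq:subgrad} yields
\[
  t\bigl(\mu(w)-\rho(w)\bigr)+\nu(\xi)-\mu(X_N)\le c+\varepsilon_N.
\]
Taking the supremum over $w$ and using Lemma~\ref{lem:conj}, we get
\[
  t\gamma(\mu)+\nu(\xi)-\mu(X_N)\le c+\varepsilon_N .
\]
The right side is finite for large $N$. So $\gamma(\mu)<\infty$, which
means that $\mu$ is a probability measure $Q\in\Qg$. By \eqref{eq:dom}
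and dominated convergence, $\E_Q[X_N]\to\E_Q[X]$. Let $N\to\infty$ and
then $t\uparrow1$. Since $\mu$ was chosen independently of $\xi$, we
obtain, with $\psi:=dQ/d\PP$,
\begin{equation}\label{eq:oneQ}
  \E\bigl[\xi\eta-\psi f(\xi)\bigr]+\gamma(Q)+\nu_s(\xi)\le c
  \qquad\text{for all }\xi\in\mathcal C.
\end{equation}

\smallskip\noindent\emph{Step 3: monotone convergence.} Apply
Lemma~\ref{lem:approx} to $\eta$, $\psi$, $\zeta$ and the events $A_n$
of \eqref{eq:YH}. Each $\xi_n$ belongs to $\mathcal C$. Moreover
$\nu_s(\xi_n)=\nu_s(\zeta)$, because $\xi_n-\zeta$ is bounded and
vanishes outside $A_n$. Put $\xi=\xi_n$ in \eqref{eq:oneQ}. By
\eqref{eq:approx}, the integrands are bounded below by
$\zeta\eta-\psi f(\zeta)\in L^1$ and increase to
$\tilde f^*(\eta,\psi)$. Monotone convergence gives
\eqref{eq:precise}.
\end{proof}

\begin{remark}
The proof does not use the lower semicontinuity of $f(\omega,\cdot)$.
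Condition \eqref{eq:eta0} serves only to ensure that
$f(\xi)^-\in L^1(Q)$ for $\xi\in L^\infty$ and $Q\in\Qg$. The
difference between the two singular terms in \eqref{eq:main} has a
single source: the lower bound needs $\zeta\in\D$, and not merely
$\zeta\in\dom\I$, to control the tails of $h$. An example in
\cite[\S3.1]{Owa15} shows that both inequalities can be strict.
\end{remark}

\end{document}
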